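\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof that uniform expansion characterizes wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short elementary proof of Reineke's theorem that a quiver admits a uniform expander for some slope function if and only if it is wild. Both implications are derived from one classical identity for the symmetrized Euler form. The proof uses no spectral gap, no Auslander--Reiten theory and no classification of representations.
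\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}

A dimension expander \cite{LZ} is a tuple of linear operators which enlarges every subspace of at most half the total dimension by a fixed factor. Reineke viewed such tuples as representations of generalized Kronecker quivers, and so determined their optimal expansion coefficients over algebraically closed fields \cite{RDim}. Jezernik and Reineke \cite{JR} adapted this method to finite fields.\\[1ex]
In \cite{R}, Reineke defines expanders for arbitrary acyclic quivers by a quantitative form of slope stability, and shows that uniform expanders exist precisely for the wild quivers (Theorem \ref{main} below). His proof, the only one known to us, has two separate parts. Existence rests on a norm estimate, which incorporates an argument of Jezernik, and on a perturbation argument around the Perron--Frobenius eigenvector using the gap between the two smallest eigenvalues of the Cartan matrix. Nonexistence rests on Gabriel's theorem, the classification of representations of extended Dynkin quivers, Auslander--Reiten translation and the asymptotics of the Coxeter transformation.\\[1ex]
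In this note we replace both parts by direct arguments. For existence, a classical identity writes the quantity to be estimated as a sum of terms of the same sign, indexed by the vertices and the arrows. We observe that the terms belonging to \emph{one} well-chosen arrow and its two ends already give the required bound. For nonexistence, the same identity shows that any two large stable representations of a connected non-wild quiver have almost the same slope. We then observe that a large member of a uniform expander always contains a large stable subrepresentation whose slope is smaller by a fixed amount. The only outside results needed are the existence of a positive Perron--Frobenius eigenvector and basic facts on dimensions of varieties.\\[1ex]
Several ingredients are borrowed. The identity is the one behind Kac's analysis of the fundamental domain \cite{Kac}; see also \cite{KR}. Lemma \ref{general} is the elementary dimension count from Schofield's theory of general representations \cite{Scho}. From \cite{R} we keep the plan of taking general representations along a ray in the fundamental domain with Schofield's functional $\Theta$, the shape $\eta(1-\eta)$ of the bound, and the idea that converging slopes obstruct expansion. What is new is the estimate by a single arrow in Lemma \ref{arrow}, and the argument for Proposition \ref{none}.\\[1ex]
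Section \ref{s2} contains the definitions and the theorem, and Section \ref{s3} three standard lemmas. Expanders for wild quivers are constructed in Section \ref{s4}, and are excluded for the other quivers in Section \ref{s5}. In Section \ref{s6} we pass to disconnected quivers, and remark that the proof adapts to every base field.

\section{Expanders and the main theorem}\label{s2}

We use the setting of \cite{R}. Let $F$ be an algebraically closed field, and let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$. The standard basis vectors of $\R Q_0$ are written $\bi$ for $i\in Q_0$, and vectors are compared componentwise. The Euler form and its symmetrization are
$$\langle\bx,\by\rangle=\sum_{i\in Q_0}x_iy_i-\sum_{\alpha:i\rightarrow j}x_iy_j,\qquad (\bx,\by)=\langle\bx,\by\rangle+\langle\by,\bx\rangle.$$
The quiver is wild if $(\bx,\bx)<0$ for some $\bx\in\R Q_0$, that is, if some connected component is neither of Dynkin nor of extended Dynkin type. All representations are finite-dimensional over $F$.\\[1ex]
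A slope function is a quotient $\mu=\Theta/\kappa$ of two linear functionals on $\R Q_0$, where $\kappa$ is positive: $\kappa(\bi)>0$ for all $i$. We evaluate $\Theta$, $\kappa$ and $\mu$ on non-zero representations through their dimension vectors. For a non-zero proper subrepresentation $W\subset V$, linearity gives
\begin{equation}\label{mean}
\mu(V)=\eta\cdot\mu(W)+(1-\eta)\cdot\mu(V/W),\qquad\text{where }\eta=\kappa(W)/\kappa(V).
\end{equation}
A representation $V\neq 0$ is stable if $\mu(W)<\mu(V)$ for all such $W$.

\begin{definition}[\cite{R}] Let $0<\delta<1$ and $\epsilon>0$. A representation $V\neq0$ is a $(\delta,\epsilon)$-expander if its non-zero subrepresentations $U$ satisfy
$$\kappa(U)\leq\delta\cdot\kappa(V)\quad\Longrightarrow\quad\mu(U)<\mu(V)-\epsilon.$$
A family $(V^{(k)})_{k\geq1}$ of unbounded dimension is a uniform expander if there are numbers $\epsilon(\delta)>0$, for $0<\delta<1$, such that $V^{(k)}$ is a $(\delta,\epsilon(\delta))$-expander for all $k$ and all $\delta$.
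\end{definition}

Taking $\delta=\kappa(U)/\kappa(V)$ shows that the members of a uniform expander are stable. The result to be proved is:

\begin{theorem}[Reineke \cite{R}]\label{main} The quiver $Q$ admits a uniform expander for some slope function if and only if it is wild.
\end{theorem}

\section{Three standard lemmas}\label{s3}

\begin{lemma}\label{general} For every dimension vector $\bd$, there is a representation $V$ of dimension vector $\bd$ such that $\langle\be,\bd-\be\rangle\geq0$ whenever $\be$ is the dimension vector of a subrepresentation of $V$.
\end{lemma}

\begin{proof} Let $R=\bigoplus_{\alpha:i\rightarrow j}{\rm Hom}(F^{d_i},F^{d_j})$, and fix a dimension vector $\be\leq\bd$. The tuples of subspaces $U_i\subset F^{d_i}$ of dimensions $e_i$ form a product of Grassmannians of dimension $\sum_ie_i(d_i-e_i)$. The points of $R$ having a given tuple as a subrepresentation form a linear subspace of codimension $\sum_{\alpha:i\rightarrow j}e_i(d_j-e_j)$. So the pairs consisting of a point of $R$ and a subrepresentation of dimension vector $\be$ form a variety of dimension $\dim R+\langle\be,\bd-\be\rangle$. If $\langle\be,\bd-\be\rangle<0$, its projection to $R$ lies in a proper closed subset. Choose $V$ outside these finitely many subsets.
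\end{proof}

\begin{lemma}\label{sign} Let $Q$ be connected. If $Q$ is wild, there is an integral $\bd\in\R_{>0}Q_0$ with $(\bd,\bi)<0$ for all $i$. Otherwise, there is a $\bd\in\R_{>0}Q_0$ with $(\bd,\bi)\geq0$ for all $i$.
\end{lemma}

\begin{proof} By the Perron--Frobenius theorem \cite[Chapter XIII]{G}, the largest eigenvalue of the adjacency matrix of a connected graph (multiple edges allowed) has an eigenvector $\bv$ with positive entries. The matrix of $(\_,\_)$ is twice the identity minus the adjacency matrix of the graph underlying $Q$. Thus $(\bv,\bi)=\lambda v_i$ for all $i$, where $\lambda$ is the smallest eigenvalue of this matrix, and $Q$ is wild exactly if $\lambda<0$. If $\lambda\geq0$, take $\bd=\bv$. If $\lambda<0$, take a rational vector close to $\bv$ and clear denominators.
\end{proof}

\begin{lemma}\label{identity} Let $\bd,\bx,\by\in\R Q_0$, with $x_i=s_id_i$ and $y_i=t_id_i$ for real numbers $s_i,t_i$. Then
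$$(\bx,\by)=\sum_{i\in Q_0}d_i\cdot(\bd,\bi)\cdot s_it_i+\sum_{\alpha:i\rightarrow j}d_id_j(s_i-s_j)(t_i-t_j).$$
\end{lemma}

\begin{proof} The first sum equals $2\sum_ix_iy_i-\sum_{\alpha:i\rightarrow j}d_id_j(s_it_i+s_jt_j)$. Adding the second sum leaves $2\sum_ix_iy_i-\sum_{\alpha:i\rightarrow j}(x_iy_j+x_jy_i)=(\bx,\by)$.
\end{proof}

\section{Uniform expanders for wild quivers}\label{s4}

Let $Q$ be connected and wild; in particular it has at least two vertices. Fix any integral $\bd\in\R_{>0}Q_0$ with $(\bd,\bi)<0$ for all $i$, as provided by Lemma \ref{sign}, and any positive functional $\kappa$. Put
$$\Theta=\langle\bd,\_\rangle-\langle\_,\bd\rangle,\qquad\mu=\Theta/\kappa,$$
so that $\mu(\bd)=0$.

\begin{lemma}\label{arrow} For every real vector $0\leq\be\leq\bd$, we have
$$(\be,\bd-\be)\leq-\eta(1-\eta),\qquad\text{where }\eta=\kappa(\be)/\kappa(\bd).$$
\end{lemma}

\begin{proof} Put $t_i=e_i/d_i\in[0,1]$. By Lemma \ref{identity},
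$$-(\be,\bd-\be)=\sum_{i\in Q_0}d_i\cdot|(\bd,\bi)|\cdot t_i(1-t_i)+\sum_{\alpha:i\rightarrow j}d_id_j(t_i-t_j)^2.$$
All terms are nonnegative, and the coefficients $d_i\cdot|(\bd,\bi)|$ and $d_id_j$ are positive integers.\\[1ex]
Since $\eta$ is a weighted mean of the $t_i$, there are vertices $a\neq b$, joined by an arrow in either direction, with $t_a\geq\eta\geq t_b$. Indeed, walk in the underlying graph from a vertex where $t$ is maximal to a different vertex where $t$ is minimal, and take the first step ending at a vertex with $t\leq\eta$. Keeping only the terms of $a$, of $b$ and of this arrow, we obtain
\begin{align*}
-(\be,\bd-\be)&\geq t_a(1-t_a)+t_b(1-t_b)+(t_a-t_b)^2\\
&=t_a(1-t_b)+t_b(1-t_a)\geq t_a(1-t_b)\geq\eta(1-\eta).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{exist} For $k\geq1$, let $V^{(k)}$ be a representation of dimension vector $k\bd$ as in Lemma \ref{general}. Then $(V^{(k)})_k$ is a uniform expander for $\mu$, with $\epsilon(\delta)=(1-\delta)/(2\kappa(\bd))$.
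\end{corollary}

\begin{proof} Let $0\neq U\subset V^{(k)}$ be a subrepresentation with $\eta=\kappa(U)/\kappa(V^{(k)})\leq\delta$, and write its dimension vector as $k\be$ for a rational vector $\be$. Then $\kappa(\be)=\eta\cdot\kappa(\bd)$ and $\langle\be,\bd-\be\rangle\geq0$. By Lemma \ref{arrow},
\begin{equation}\label{theta}
\Theta(\be)+2\langle\be,\bd-\be\rangle=(\be,\bd-\be)\leq-\eta(1-\eta).
\end{equation}
Therefore
$$\mu(U)=\frac{\Theta(\be)}{\eta\cdot\kappa(\bd)}\leq-\frac{1-\eta}{\kappa(\bd)}\leq-\frac{1-\delta}{\kappa(\bd)}<\mu(V^{(k)})-\epsilon(\delta),$$
as required.
\end{proof}

\section{Nonexistence of uniform expanders for non-wild quivers}\label{s5}

Now let $Q$ be connected and not wild, and let $\mu=\Theta/\kappa$ be an arbitrary slope function.

\begin{proposition}\label{none} There is no uniform expander for $\mu$.
\end{proposition}

By Lemma \ref{sign}, we can fix $\bd\in\R_{>0}Q_0$ with $(\bd,\bi)\geq0$ for all $i$. We first locate the slopes of stable representations.

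\begin{lemma}\label{slopes} There is a constant $A$ such that $|\mu(X)-\mu(\bd)|\leq A/\kappa(X)$ for all stable representations $X$.
\end{lemma}

\begin{proof} A non-zero endomorphism of $X$ is injective: otherwise its kernel and its image would both have slope less than $\mu(X)$, contrary to \eqref{mean}. Subtracting an eigenvalue, we see that all endomorphisms are scalar. Let $\bx$ be the dimension vector of $X$. The space ${\rm End}(X)$ is defined by $\sum_{\alpha:i\rightarrow j}x_ix_j$ linear equations in $\sum_ix_i^2$ unknowns, so $\langle\bx,\bx\rangle\leq\dim{\rm End}(X)=1$. With $t_i=x_i/d_i$, Lemma \ref{identity} gives
$$\sum_{\alpha:i\rightarrow j}d_id_j(t_i-t_j)^2\leq(\bx,\bx)\leq2.$$
As $Q$ is connected, all differences $t_i-t_j$ are bounded independently of $X$. Hence $\bx$ lies within a bounded distance of the line $\R\bd$. The linear functional $\Theta-\mu(\bd)\kappa$ vanishes on this line, so its value $(\mu(X)-\mu(\bd))\cdot\kappa(X)$ at $\bx$ is bounded.
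\end{proof}

\begin{proof}[Proof of Proposition \ref{none}] Suppose that there is a uniform expander, with coefficients $\epsilon(\delta)$. Every slope is a weighted mean of the numbers $\mu(\bi)$, so there is a constant $B$ bounding the difference of any two slopes. Fix $0<\gamma<1/2$ with $2\gamma B\leq\epsilon(1/2)$.\\[1ex]
Let $V$ be a member of the family with $\gamma\cdot\kappa(V)\geq\max_i\kappa(\bi)$. Since $Q$ has no oriented cycles, the composition factors of $V$ are one-dimensional. Along a composition series, $\kappa$ thus grows in steps of at most $\gamma\cdot\kappa(V)$, and some term $W$ satisfies
$$1-2\gamma\leq\kappa(W)/\kappa(V)\leq1-\gamma.$$
By \eqref{mean}, we have $\mu(V)-\mu(W)\leq2\gamma B\leq\epsilon(1/2)$.\\[1ex]
Among the non-zero subrepresentations $U\subset W$ with $\mu(U)\geq\mu(W)$, choose one of minimal dimension. It is stable by minimality. Since $\mu(U)\geq\mu(V)-\epsilon(1/2)$, expansion for $\delta=1/2$ forces $\kappa(U)>\kappa(V)/2$. Now expansion for $\delta=1-\gamma$, followed by Lemma \ref{slopes} for $V$ and for $U$, gives
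$$\epsilon(1-\gamma)<\mu(V)-\mu(U)\leq\frac{A}{\kappa(V)}+\frac{A}{\kappa(U)}\leq\frac{3A}{\kappa(V)}.$$
This bounds $\kappa(V)$, whereas the family has unbounded dimension.
\end{proof}

\section{Proof of the main theorem and remarks}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}] If $Q$ is wild, Corollary \ref{exist} gives a uniform expander on a wild connected component. It remains one for $Q$ if we extend the representations by zero, and put $\Theta(\bi)=0$ and $\kappa(\bi)=1$ at the other vertices.\\[1ex]
Conversely, the members of a uniform expander are stable, thus indecomposable by \eqref{mean}, so each is supported on a single component. Some component then carries a subfamily of unbounded dimension, and this component is wild by Proposition \ref{none}.
\end{proof}

{\bf Remarks:}
\begin{itemize}
\item Corollary \ref{exist} holds for every dimension vector $\bd$ in the interior of the fundamental domain and every positive $\kappa$, whereas \cite[Section 5]{R} takes $\bd$ near the Perron--Frobenius ray and $\kappa=-(\bd,\_)$. On the other hand, our coefficient is not optimized, and can be much smaller than the spectral one obtained there.

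\item Theorem \ref{main} is stated over algebraically closed fields, as in \cite{R}, but the proof adapts to any field $F$. In Lemma \ref{slopes}, non-zero endomorphisms are still injective, so evaluation at a non-zero vector gives $\dim{\rm End}(X)\leq\dim X$. The argument then yields the bound $A/\sqrt{\kappa(X)}$, which suffices for Proposition \ref{none}. If $F$ is infinite, Lemma \ref{general} remains true, because the $F$-points of the affine space $R$ are dense over the algebraic closure. Section \ref{s4} then needs no change.

\item For $F=\mathbb{F}_q$, we replace Lemma \ref{general} by the counting argument used in \cite{JR} for Kronecker quivers. There are at most $4q^{r(m-r)}$ subspaces of dimension $r$ in $\mathbb{F}_q^m$. So, in the notation of Section \ref{s4}, a uniformly random representation of dimension vector $k\bd$ has a subrepresentation of dimension vector $k\be$ with probability at most $4^{|Q_0|}q^{k^2\langle\be,\bd-\be\rangle}$. Suppose that $\be\neq0,\bd$ and $\Theta(\be)>-\eta(1-\eta)/2$. Both $\eta$ and $1-\eta$ are at least $\min_i\kappa(\bi)/\kappa(k\bd)$, and one of them is at least $1/2$. Thus \eqref{theta} gives
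$$k^2\langle\be,\bd-\be\rangle<-k^2\eta(1-\eta)/4\leq-ck$$
for a constant $c>0$. The number of possible $\be$ is polynomial in $k$, so for large $k$ some representation avoids them all. Its non-zero subrepresentations satisfy $\mu(U)\leq-(1-\eta)/(2\kappa(\bd))$, and we again obtain a uniform expander.
\end{itemize}

\end{document}
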